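\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\N{\mathbf{N}}
\def\J{\mathcal{J}}
\def\c{\mathbf{c}}
\def\capa{\mathbf{Cap}}
\def\supp{\operatorname{supp}}

\title[A short proof of the Yaglom theorem for critical BRW]
{A short proof of the Yaglom theorem for critical branching random walk on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Start a critical branching random walk at a remote point $x\in\Z^d$ and condition it to visit a finite set. Chen and Lin found the limit law of the number of visits. In the critical dimension $d=4$ it is exponential, on the scale $\log\|x\|$. We give a short proof by trapping the Laplace transform between two functions of the form $g/(a+b\log(1/g))$, where $g$ is the Green function. The proof uses only a maximum principle, first moments and the classical expansion of $g$, and it also gives Zhu's asymptotics for the hitting probability. The equation satisfied by the Laplace transform shortens the proofs for $d\ge5$ and $d\le3$ as well.
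\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe a critical Bienaym\'e--Galton--Watson process that lives for a long time. Kolmogorov's theorem gives the probability of survival, and Yaglom's theorem says that the surviving population is asymptotically exponential. If $f_n$ is the generating function of generation $n$ and $\sigma^2$ is the offspring variance, both follow from the estimate
\begin{equation}\label{KNS}
\frac{1}{1-f_n(s)}\sim\frac1{1-s}+\frac{\sigma^2n}{2}\quad\text{as $n\to\infty$, uniformly in $0\le s<1$},
\end{equation}
of Kesten, Ney and Spitzer \cite{KNS}.

Critical branching random walk (CBRW) on $\Z^4$ has a parallel pair of theorems, in which survival is replaced by reaching a distant set. The first is due to Zhu \cite{Zhu3} and the second to Chen and Lin \cite{CL}. Their proofs rest on a fine study of the path that leads to the set. Here we derive both from a spatial version of \eqref{KNS}, which has an elementary proof.

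\subsection{Context}

Fix an offspring law $\{p_k\}_{k\ge0}$ with
\begin{equation}\label{offspring}
\sum_{k\ge0}kp_k=1,\qquad \sigma^2:=\sum_{k\ge0}k(k-1)p_k\in(0,\infty).
\end{equation}
Fix also a centered jump law $\mu$ whose support generates the group $\Z^d$ and whose covariance matrix $\Gamma$ is finite and positive definite. These assumptions are in force throughout. Put $\J(x):=(x\cdot\Gamma^{-1}x/d)^{1/2}$.

Under $\P_x$, let $\T$ be a Bienaym\'e--Galton--Watson tree with this offspring law. Its root is placed at $x$, and every other individual is displaced from its parent by an independent jump of law $\mu$. Let $K\subset\Z^d$ be finite and nonempty. We write $Z_\T(y)$ for the number of individuals at $y$, and $Z_\T(K):=\sum_{y\in K}Z_\T(y)$. A \emph{pioneer} of $K$ is an individual in $K$ with no strict ancestor in $K$, and $L_K$ is the number of pioneers.

Le Gall and Merle \cite{LGM} asked for the law of the number of visits given that there is at least one, as $\|x\|\to\infty$, and they solved the analogous problem for super-Brownian motion. The probability of the conditioning event,
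\[
u_K(x):=\P_x(Z_\T(K)\ge1),
\]
has three regimes, each under suitable moment assumptions.
\begin{itemize}
\item For $d\ge5$, it is asymptotic to a multiple of $\J(x)^{2-d}$, by Zhu \cite{Zhu1}.
\item For $d=4$, it is asymptotic to $1/(2\sigma^2\J(x)^2\log\J(x))$, by Zhu \cite{Zhu3}.
\item For $d\le3$, it is asymptotic to $2(4-d)/(d\sigma^2\J(x)^2)$, by Le Gall and Lin \cite{LGL} when $K$ is a point.
\end{itemize}
We assume none of these estimates. Each is recovered below.

\subsection{Main results}

The following statements are Theorem~1.1, Corollary~1.2 and Theorems~1.3 and~1.4 of Chen and Lin \cite{CL}. Our contribution is their proofs. The central one concerns dimension four. We write $\capa(K)$ for the capacity of $K$, recalled in Section~\ref{prelim}, and $\c_4:=1/(8\pi^2\sqrt{\det\Gamma})$.

\begin{theorem}\label{4d}
Let $d=4$ and let $\mu$ be symmetric with finite support. Let $Y$ be exponential with mean $1$. Under $\P_x(\,\cdot\mid Z_\T(K)\ge1)$,
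\[
\frac{1}{2\sigma^2\c_4\log\J(x)}\left(\frac{L_K}{\capa(K)},\frac{Z_\T(K)}{|K|}\right)\xrightarrow[\|x\|\to\infty]{\mathrm{(d)}}(Y,Y).
\]
\end{theorem}

\begin{corollary}\label{cor}
Jointly with this convergence, $(Z_\T(y))_{y\in K}/(2\sigma^2\c_4\log\J(x))$ converges in law to $(Y,\dots,Y)$.
\end{corollary}

In higher dimensions no normalization is needed.

\begin{theorem}\label{highd}
Let $d\ge5$ and let $\mu$ have a finite moment of order $d-1$. Under $\P_x(\,\cdot\mid Z_\T(K)\ge1)$,
\[
(L_K,Z_\T(K))\xrightarrow[\|x\|\to\infty]{\mathrm{(d)}}(Y_{d,K},Z_{d,K}),
\]
where the law of the limit is determined by \eqref{limitlaw}. It is non-degenerate: both coordinates are finite and positive, and have unbounded support.
\end{theorem}

The hypothesis in \cite{CL} is $\mu(\{\|z\|>r\})=O(r^{-d})$, which implies ours.

For $d\le3$, let $\N_0$ be the excursion measure of the Brownian snake and $(\ell^z)_{z\in\R^d}$ the continuous density of its occupation measure, normalized as in \cite[Section~2.3]{LGL}. Let $\ell_+$ have the law of $\ell^\vartheta$ under $\N_0(\,\cdot\mid\ell^\vartheta>0)$. This law is the same for all unit vectors $\vartheta$.

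\begin{theorem}\label{lowd}
Let $d\le3$ and suppose that
\begin{equation}\label{tail}
\mu(\{\|z\|>r\})=o(r^{-4})\quad\text{as }r\to\infty.
\end{equation}
Under $\P_x(\,\cdot\mid Z_\T(K)\ge1)$,
\[
\frac{Z_\T(K)}{|K|\J(x)^{4-d}}\xrightarrow[\|x\|\to\infty]{\mathrm{(d)}}\frac{\sigma^2}{4\sqrt{\det\Gamma}}\,d^{\frac{4-d}2}\,\ell_+ .
\]
\end{theorem}

\subsection{Further discussions}

The proof of Theorem~\ref{4d} in \cite{CL} adapts Geiger's proof \cite{Geiger} of Yaglom's theorem. It starts from Zhu's estimate and computes second moments. It then locates the most recent common ancestor of the pioneers, using a spinal decomposition and a strong approximation by Brownian motion, and ends with a contraction in Wasserstein distance. We replace all of these steps, including Zhu's estimate, by one Taylor expansion and a maximum principle.

The general method is not new. Lalley and Shao \cite{LS} studied CBRW through its nonlinear convolution equation. B\'erard and Gou\'er\'e \cite{BG} used sub- and supersolutions of such an equation for killed branching random walk. In the continuum, the equation $\Delta u=u^2$ gives the hitting probabilities of super-Brownian motion \cite{DIP}. Berestycki, Hutchcroft and Jego \cite{BHJ} use it to analyse the pioneers of branching Brownian motion in $\R^4$.

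The closest argument we know is that of Shi \cite[Proposition~5]{Shi}. Taking Zhu's estimate as input, it bounds the error in that estimate by comparing $u_{\{0\}}$ with explicit functions of $\|x\|$. Our Lemma~\ref{comparison} is essentially the maximum principle used there, and the correction term in Lemma~\ref{upper} is in the same spirit.

The additional idea here is the family of barriers $g/(a+b\log(1/g))$. Building test functions from the Green function $g$ is a familiar device in potential theory; see for instance \cite{KPP}. Its advantage for us is that $g$ is exactly harmonic, so the barrier inequalities hold outside one fixed finite set, however large $a$ is. The parameter $a$ can then play the role of $1/(1-s)$ in \eqref{KNS}, and $\log(1/g)$ the role of $n$.

For $d\ge5$ the only input is the leading asymptotics of $g$. For $d\le3$ we rely, as Chen and Lin do, on the invariance principle for local times of \cite{LGL}, and what we shorten is the passage from it to Theorem~\ref{lowd}. That principle assumes an exponential moment for the offspring law. We use it only in that form, and reach finite variance by comparison.

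\subsection{Outline of the paper}

Section~\ref{prelim} contains the equation, the maximum principle and the facts we need about random walk. Sections~\ref{hd}, \ref{cd} and~\ref{ld} treat $d\ge5$, $d=4$ and $d\le3$. They are independent of one another, so Theorem~\ref{4d} needs only Sections~\ref{prelim} and~\ref{cd}.

\section{Preliminaries}\label{prelim}

\subsection{The equation and the maximum principle}

Let $X$ have law $\mu$, and write $Ph(x):=\E[h(x+X)]$. For $s\in[0,1]$, set
\[
\Phi(s):=1-\sum_{k\ge0}p_k(1-s)^k,\qquad \psi(s):=s-\Phi(s).
\]
By \eqref{offspring}, $\Phi$ is increasing and concave, $\Phi(0)=0$, and $\Phi'(s)<1$ for $s>0$. Also $\psi$ is increasing, and
\begin{equation}\label{psi}
0<\psi(s)\le\tfrac12\sigma^2s^2\quad\text{for }s>0,\qquad \psi(s)\sim\tfrac12\sigma^2s^2\quad\text{as }s\to0.
\end{equation}

Given coefficients $\alpha,\lambda_y\in[0,\infty]$, define
\begin{equation}\label{W}
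W:=\alpha L_K+\sum_{y\in K}\lambda_yZ_\T(y),\qquad u(x):=\E_x[1-e^{-W}],
\end{equation}
with $\infty\cdot0=0$. The choice $\alpha=\infty$ gives $u=u_K$. In general $u\le u_K$, and $u_K$ tends to $0$ at infinity because $\T$ is finite. Since $W=0$ when $K$ is not visited,
\begin{equation}\label{cond}
\E_x[e^{-W}\mid Z_\T(K)\ge1]=1-\frac{u(x)}{u_K(x)}.
\end{equation}

If the root is outside $K$, then $W$ is the sum of the corresponding variables for the subtrees of its children. Therefore
\begin{equation}\label{eq}
u=\Phi(Pu)\quad\text{on }K^c.
\end{equation}
When $W=\lambda Z_\T(K)$, the same decomposition works at every site and gives
\begin{equation}\label{eqZ}
u=\beta+(1-\beta)\Phi(Pu)\quad\text{on }\Z^d,\qquad\text{where }\beta:=(1-e^{-\lambda})\mathbf 1_K.
\end{equation}

For $D\subset\Z^d$, let $\partial D:=(D+\supp\mu)\setminus D$. A function $v\colon D\cup\partial D\to[0,1]$ is a \emph{subsolution} on $D$ if $v\le\Phi(Pv)$ on $D$, and a \emph{supersolution} if $v\ge\Phi(Pv)$ on $D$.

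\begin{lemma}\label{comparison}
Let $v,w\colon D\cup\partial D\to[0,1]$, where $v$ tends to $0$ at infinity and $v\le w$ on $\partial D$. Suppose that $v$ is a subsolution and $w$ a supersolution on $D$, or more generally that $v-w\le(\Phi(Pv)-\Phi(Pw))_+$ on $D$. Then $v\le w$ on $D$.
\end{lemma}

\begin{proof}
Otherwise $v-w$ attains a maximum $m>0$ at some $x\in D$, and $m\le\Phi(Pv(x))-\Phi(Pw(x))$. This forces $Pv(x)>Pw(x)$. Since $\Phi'<1$ on $(0,1]$, we get $m<Pv(x)-Pw(x)\le m$, which is absurd.
\end{proof}

\subsection{Facts about random walk}

Let $(S_n)$ be the random walk with jump law $\mu$. It is irreducible, because $\mu$ is centered and its support generates $\Z^d$. In particular $u_K>0$ everywhere.

For $d\ge3$, let $g(x,y):=\sum_{n\ge0}\P_x(S_n=y)$, $g(x,K):=\sum_{y\in K}g(x,y)$ and $g(x):=g(x,0)$. Then $g>0$, $g(x,y)=g(x-y)$ and $Pg=g-\mathbf 1_{\{0\}}$. If $\mu$ has a finite moment of order $d-1$, there is a constant $\c_d>0$ such that
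\begin{equation}\label{green}
g(x)\sim\c_d\J(x)^{2-d}\quad\text{as }\|x\|\to\infty;
\end{equation}
see \cite{Uchiyama}. If $d=4$ and $\mu$ is symmetric with finite support, then by \cite[Theorem~4.3.1]{LL},
\begin{equation}\label{green4}
g(x)=\c_4\J(x)^{-2}+O(\|x\|^{-4}).
\end{equation}

For $y\in K$, let $\mathbf{Es}_K(y):=\P_y(S_n\notin K\text{ for all }n\ge1)$, and let $\capa(K):=\sum_{y\in K}\mathbf{Es}_K(y)>0$. Every generation has mean size one, so summing over generations and using the last-exit decomposition gives
\[
\E_x[Z_\T(y)]=g(x,y),\qquad \E_x[L_K]=\P_x((S_n)\text{ hits }K)=\sum_{y\in K}g(x,y)\mathbf{Es}_K(y).
\]
If the coefficients in \eqref{W} are finite, \eqref{green} therefore yields
\begin{equation}\label{mean}
\lim_{\|x\|\to\infty}\frac{\E_x[W]}{g(x)}=\kappa:=\alpha\,\capa(K)+\sum_{y\in K}\lambda_y.
\end{equation}

\section{Occupation times in high dimensions: proof of Theorem~\ref{highd}}\label{hd}

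When $d\ge5$ the nonlinear term in \eqref{eq} is summable, so $u$ is the potential of a finite signed measure.

\begin{proposition}\label{charge}
For $u$ as in \eqref{W}, the function $h:=u-Pu$ is summable, and
\[
\lim_{\|x\|\to\infty}\frac{u(x)}{g(x)}=Q(u):=\sum_{y\in\Z^d}h(y).
\]
Moreover $Q(u_K)>0$.
\end{proposition}

\begin{proof}
We have $u\le g(\cdot,K)$, hence $Pu\le g(\cdot,K)$. For $y\notin K$, \eqref{eq}, \eqref{psi} and \eqref{green} give
\[
|h(y)|=\psi(Pu(y))=O(\|y\|^{4-2d})=O(\|y\|^{-d-1}),
\]
so $h$ is summable. Also $P^nu\to0$ pointwise, by transience. Letting $n\to\infty$ in $u=\sum_{j<n}P^jh+P^nu$, we find $u(x)=\sum_yg(x,y)h(y)$.

The terms with $\|y-x\|\le\|x\|/2$ contribute $O(\|x\|^2\|x\|^{-d-1})=o(g(x))$. For the other terms, $g(x,y)/g(x)$ is uniformly bounded, and it tends to $1$ for fixed $y$. Dominated convergence gives the limit.

Now take $W=\lambda Z_\T(K)$. Then $Pu\le\lambda g(\cdot,K)$, and $h=\beta(1-\Phi(Pu))-\psi(Pu)$ by \eqref{eqZ}. Since $g(\cdot,K)$ is square summable, $Q(u)=\lambda|K|+O(\lambda^2)$. For small $\lambda$ this gives $Q(u_K)\ge Q(u)>0$.
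\end{proof}

\begin{proof}[Proof of Theorem~\ref{highd}]
By \eqref{cond} and Proposition~\ref{charge},
\begin{equation}\label{limitlaw}
\lim_{\|x\|\to\infty}\E_x[e^{-W}\mid Z_\T(K)\ge1]=1-\frac{Q(u)}{Q(u_K)}.
\end{equation}
The conditional mean of $Z_\T(K)$ is $g(x,K)/u_K(x)$, which is bounded, and $1\le L_K\le Z_\T(K)$ under the conditioning. So the conditional laws of $(L_K,(Z_\T(y))_{y\in K})$ are tight, and by \eqref{limitlaw} they converge.

It remains to see that $Y_{d,K}$, and hence $Z_{d,K}$, has unbounded support. Fix $n\ge1$ and $z$ with $\|z\|>\max_{y\in K}\|y\|$. By translation invariance, $u_{\{z\}}(x)\sim Q(u_{\{0\}})g(x)$. The mean number of individuals at $z$ with an ancestor in $K$ is at most $g(x,K)\max_{y\in K}g(y,z)$. If $z$ is chosen far enough, there is thus $c>0$ such that, for large $\|x\|$, some pioneer of $K\cup\{z\}$ lies at $z$ with probability at least $cg(x)$. By the branching property,
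\[
\P_x(L_K\ge n)\ge cg(x)\,\P_z(L_K\ge n).
\]
The last factor is positive. Indeed, pick $e\in\supp\mu$ with $e\cdot z\ge0$, so that the ray $z,z+e,z+2e,\dots$ avoids $K$. With positive probability, all jumps up to generation $n$ equal $e$, that generation has at least $n$ members, and each of them has a descendant in $K$. Hence $\P(Y_{d,K}\ge n)>0$.
\end{proof}

\section{Occupation times in dimension four: proof of Theorem~\ref{4d}}\label{cd}

In this section $d=4$ and $\mu$ is symmetric with finite support. Set
\[
b_*:=\sigma^2\c_4,\qquad \Lambda(x):=\log\frac1{g(x)}\sim2\log\J(x).
\]
Here is the announced version of \eqref{KNS}. Part (1) is Zhu's estimate \cite{Zhu3}.

\begin{proposition}\label{key}
\begin{enumerate}
\item As $\|x\|\to\infty$, we have $g(x)/u_K(x)\sim b_*\Lambda(x)$.
\item Let $W$ be as in \eqref{W}, with finite coefficients that are not all zero, and let $\kappa$ be as in \eqref{mean}. Put $u_t(x):=\E_x[1-e^{-W/t}]$. As $t$ and $\|x\|$ both tend to infinity,
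\[
\frac{g(x)}{u_t(x)}\sim\frac t\kappa+b_*\Lambda(x).
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{4d} and Corollary~\ref{cor}]
Take $t=2\sigma^2\c_4\log\J(x)\sim b_*\Lambda(x)$. By \eqref{cond} and Proposition~\ref{key},
\[
\E_x[e^{-W/t}\mid Z_\T(K)\ge1]=1-\frac{u_t(x)}{u_K(x)}\longrightarrow1-\frac1{1/\kappa+1}=\frac1{1+\kappa}=\E[e^{-\kappa Y}].
\]
Since $\kappa=\alpha\,\capa(K)+\sum_y\lambda_y$, this is the convergence of the joint Laplace transform of $t^{-1}(L_K,(Z_\T(y))_{y\in K})$ to that of $(\capa(K)Y,Y,\dots,Y)$. Both statements follow.
\end{proof}

\subsection{The barriers}

\begin{lemma}\label{barrier}
Fix $b>0$. For $a\in\R$, let $w:=g/(a+b\Lambda)$. Then
\[
\Phi(Pw(x))-w(x)=\frac{b-b_*+o(1)}{2\c_4}\,w(x)^2,
\]
where $o(1)$ tends to $0$ as $\|x\|$ and $N:=a+b\Lambda(x)$ both tend to infinity, uniformly in $a$.
\end{lemma}

\begin{proof}
Let $\xi:=g(x+X)/g(x)-1$. For $x\ne0$ we have $\E[\xi]=0$, because $Pg(x)=g(x)$. Since $\J(x+X)^2=\J(x)^2+\frac12X\cdot\Gamma^{-1}x+O(1)$, \eqref{green4} gives
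\[
\xi=-\frac{X\cdot\Gamma^{-1}x}{2\J(x)^2}+O(\|x\|^{-2}).
\]
Thus $\xi=O(\|x\|^{-1})$ and
\[
\E[\xi^2]\sim\frac{x\cdot\Gamma^{-1}x}{4\J(x)^4}=\frac1{\J(x)^2}\sim\frac{g(x)}{\c_4}.
\]

Now $w(x+X)=g(x)F(\xi)$, where $F(s):=(1+s)/N_s$ and $N_s:=N-b\log(1+s)$. We compute
\[
F''(s)=\frac{b}{(1+s)N_s^2}\Big(1+\frac{2b}{N_s}\Big)\sim\frac b{N^2}\qquad\text{as }s\to0\text{ and }N\to\infty.
\]
By Taylor's formula and $\E[\xi]=0$,
\[
Pw(x)-w(x)=g(x)\,\E[F(\xi)-F(0)]\sim g(x)\,\frac b{2N^2}\,\E[\xi^2]\sim\frac b{2\c_4}\,w(x)^2.
\]
As $w(x)\to0$, this shows in particular that $Pw(x)\sim w(x)$. Hence $\psi(Pw(x))\sim\frac{b_*}{2\c_4}w(x)^2$ by \eqref{psi}. Subtracting the two estimates proves the lemma.
\end{proof}

\begin{remark}
The exact identity $\E[\xi]=0$ is what makes the estimate uniform in $a$. Any error in it would be of order $1/N$ at a fixed $x$, while the terms being compared are of order $1/N^2$.
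\end{remark}

Let $A_r:=\{r-1\le\Lambda\le r\}$, which is a finite shell, and let $D_r:=\{\Lambda>r\}$ be its exterior.

\begin{lemma}\label{trap}
Fix $0<b_-<b_*<b_+$. There is $r_0$ such that the following holds for all $r,a\ge r_0$ and all $v\colon\Z^4\to[0,1]$ tending to $0$ at infinity.
\begin{enumerate}
\item If $v$ is a subsolution on $K^c$ and $v\le g/a$ on $A_r$, then
\[
v\le\frac g{a+b_-(\Lambda-r)}\quad\text{on }D_r.
\]
\item If $v$ is a supersolution on $K^c$ and $v\ge g/a$ on $A_r$, then
\[
v\ge\frac g{a+b_+\Lambda}\quad\text{on }D_r.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For large $r_0$ the set $D_r$ is far from the origin and misses $K$. Also $\partial D_r\subset A_r$, because $\Lambda(x+e)-\Lambda(x)\to0$ at infinity for each $e\in\supp\mu$. The two right-hand sides map $D_r\cup A_r$ into $[0,1]$ and tend to $0$ at infinity. Their denominators are at least $r_0$ on $D_r$. By Lemma~\ref{barrier}, if $r_0$ is large, the first is a supersolution and the second is a subsolution on $D_r$. On $A_r$ the first is at least $g/a$ and the second is at most $g/a$. Apply Lemma~\ref{comparison}.
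\end{proof}

\subsection{Proof of Proposition~\ref{key}}

Fix $b_\pm$ and $r_0$ as in Lemma~\ref{trap}. By \eqref{eq}, $u_K$ and $u_t$ are both sub- and supersolutions on $K^c$.

(1) Since $u_K>0$, we have $u_K\ge g/a$ on the finite set $A_{r_0}$ for some $a\ge r_0$. Lemma~\ref{trap}(2) gives $\limsup g/(u_K\Lambda)\le b_+$.

For the other bound, concavity gives $\Phi(s)/M\le\Phi(s/M)$ for $M\ge1$, so $u_K/M$ is a subsolution on $K^c$. For large $M$ it is at most $g/r_0$ on $A_{r_0}$, and Lemma~\ref{trap}(1) yields $u_K=O(g/\Lambda)$ at infinity. In particular $u_K\le g/r_0$ on $A_r$ for some $r\ge r_0$. So Lemma~\ref{trap}(1) applies to $u_K$ itself, and $\liminf g/(u_K\Lambda)\ge b_-$. Let $b_\pm\to b_*$.

(2) Fix $0<\kappa_-<\kappa<\kappa_+$. By \eqref{mean}, there is $r\ge r_0$ such that
\[
\kappa_-g(z)<\E_z[W]<\kappa_+g(z)\quad\text{for all }z\in A_r.
\]
For each $z$, monotone convergence gives $tu_t(z)\to\E_z[W]$ as $t\to\infty$. Since $A_r$ is finite, $\kappa_-g/t\le u_t\le\kappa_+g/t$ on $A_r$ for all large $t$. Lemma~\ref{trap} with $a=t/\kappa_\pm$ now shows that, for all large $t$,
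\[
\frac t{\kappa_+}+b_-(\Lambda-r)\le\frac g{u_t}\le\frac t{\kappa_-}+b_+\Lambda\quad\text{on }D_r.
\]
Here $r$ does not depend on $t$, and $\kappa_\pm$ and $b_\pm$ are arbitrarily close to $\kappa$ and $b_*$. This proves (2). \qed

\section{Occupation times in low dimensions: proof of Theorem~\ref{lowd}}\label{ld}

Assume that $d\le3$ and that \eqref{tail} holds. Write
\[
R=R(x):=\|\Gamma^{-1/2}x\|=\sqrt d\,\J(x),\qquad \mathbf a:=\frac{2(4-d)}{\sigma^2},\qquad\gamma:=\frac{\sigma^2}{4\sqrt{\det\Gamma}}.
\]
We must show that $V:=Z_\T(K)/(|K|R^{4-d})$ converges in conditional law to $\gamma\ell_+$.

Let $\N_0^{(r)}$ be $\N_0$ conditioned on duration $r$. We use the following facts from \cite[(5) and the proof of Proposition~2]{LGL}: for a unit vector $\vartheta$,
\begin{equation}\label{snake}
\N_0=\int_0^\infty\frac{\mathrm dr}{2\sqrt{2\pi r^3}}\,\N_0^{(r)},\qquad\N_0(\ell^\vartheta>0)=\frac{4-d}2.
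\end{equation}
By scaling, $\ell^\vartheta$ under $\N_0^{(r)}$ has the law of $r^{1-d/4}\ell^{r^{-1/4}\vartheta}$ under $\N_0^{(1)}$.

We also use \cite[(4) and Theorem~4]{LGL}, for an offspring law with finite support and $p_1>0$. First,
\begin{equation}\label{size}
\P(\#\T=n)\sim\frac{n^{-3/2}}{\sigma\sqrt{2\pi}}.
\end{equation}
Second, suppose that $x_n^j\in\Z^d$ and $\sqrt{\sigma/2}\,n^{-1/4}\Gamma^{-1/2}x_n^j\to z^j\ne0$ for $1\le j\le m$. Then, under $\P_0(\,\cdot\mid\#\T=n)$,
\begin{equation}\label{invariance}
\big(n^{d/4-1}Z_\T(x_n^j)\big)_{j\le m}\xrightarrow[n\to\infty]{\mathrm{(d)}}\frac{(\sigma/2)^{d/2}}{\sqrt{\det\Gamma}}\big(\ell^{z^j}\big)_{j\le m}\quad\text{under }\N_0^{(1)}.
\end{equation}

Integrating over the size of the tree, Fatou's lemma will give a lower bound on the law of $V$. A matching upper bound on the total mass then forces convergence.

\subsection{Two comparisons}

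Both lemmas hold for every offspring law satisfying \eqref{offspring}.

\begin{lemma}\label{upper}
We have $\limsup_{\|x\|\to\infty}R(x)^2u_K(x)\le\mathbf a$.
\end{lemma}

\begin{proof}
Fix $\theta>1$. For $M>0$, let
\[
w_1:=\theta\mathbf aR^{-2},\qquad w_2:=MR^{-5/2},\qquad w:=\min(1,w_1+w_2),
\]
with $w(0)=1$. The vector $\Gamma^{-1/2}X$ is centered, has identity covariance and has a finite third moment. For $q>0$, Taylor's formula therefore gives
\[
\E\big[R(x+X)^{-q};\,R(X)\le R/2\big]=R^{-q}+\big(\tfrac12q(q+2-d)+o(1)\big)R^{-q-2}.
\]
The coefficient $\frac12q(q+2-d)$ equals $4-d$ for $q=2$, and is at most $2(4-d)$ for $q=5/2$. By \eqref{tail}, jumps with $R(X)>R/2$ contribute $o(R^{-4})$ to $Pw(x)$. So at points where $w<1$, uniformly in $M$,
\[
Pw-w\le\frac{4-d+o(1)}{R^2}(w_1+2w_2)=\frac{\sigma^2+o(1)}{2\theta}\,w_1(w_1+2w_2).
\]
This bound is at most $(\sigma^2+o(1))w^2/(2\theta)$, and it is also $O(R^{-2})$.

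Choose $\eta>0$ such that $\psi(s)\ge\sigma^2s^2/(2\sqrt\theta)$ on $[0,\eta]$. Use the first estimate when $w\le\eta$ and the second when $w>\eta$. We obtain $R_0$, independent of $M$, such that $Pw-w\le\psi(w)$ wherever $R\ge R_0$ and $w<1$. At these points
\[
\Phi(Pw)\le\Phi(w)+(Pw-w)_+\le w,
\]
and $\Phi(Pw)\le w$ is trivial where $w=1$. Take $M$ so large that $w=1$ on $K\cup\{R<R_0\}$. Lemma~\ref{comparison} with $D=K^c$ gives $u_K\le w$. Finally $R^2w\to\theta\mathbf a$, and $\theta>1$ is arbitrary.
\end{proof}

\begin{lemma}\label{transfer}
Let $v_\lambda(x):=\E_x[1-e^{-\lambda Z_\T(K)}]$. Define $\tilde v_\lambda$ in the same way from another critical offspring law with variance $\sigma^2$. Then $v_\lambda/\tilde v_\lambda\to1$ as $\lambda\downarrow0$, uniformly on $\Z^d$.
\end{lemma}

\begin{proof}
Tildes refer to the second law. Fix $\theta>1$. By \eqref{psi}, $\theta\tilde\Phi(s)\ge\Phi(\theta s)$ for small $s$. Moreover $\sup_x\tilde v_\lambda(x)\le\tilde\E[1-e^{-\lambda\#\T}]\to0$ as $\lambda\downarrow0$. So for small $\lambda$ the function $w:=\theta\tilde v_\lambda$ takes values in $[0,1]$, and by \eqref{eqZ},
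\[
w=\theta\beta+(1-\beta)\,\theta\tilde\Phi(P\tilde v_\lambda)\ge\beta+(1-\beta)\Phi(Pw).
\]
Subtracting this from \eqref{eqZ} for $v_\lambda$ gives $v_\lambda-w\le(\Phi(Pv_\lambda)-\Phi(Pw))_+$. Lemma~\ref{comparison} with $D=\Z^d$ yields $v_\lambda\le\theta\tilde v_\lambda$. Now exchange the two laws.
\end{proof}

\subsection{Proof of Theorem~\ref{lowd}}

By passing to subsequences, we may assume that $-\Gamma^{-1/2}x/R$ converges to a unit vector $\vartheta$.

Suppose first that the offspring law has finite support and $p_1>0$. For $r>0$, put $n_r:=\lceil r(\sigma/2)^2R^4\rceil$. Apply \eqref{invariance} to the points $y-x$, $y\in K$, all of which have the rescaled limit $r^{-1/4}\vartheta$. By scaling, the law of $V$ under $\P_x(\,\cdot\mid\#\T=n_r)$ converges to that of $\gamma\ell^\vartheta$ under $\N_0^{(r)}$. For an open set $O\subset(0,\infty)$,
\[
R^2\,\P_x(V\in O)=\int_0^\infty(\sigma/2)^2R^6\,\P(\#\T=n_r)\;\P_x(V\in O\mid\#\T=n_r)\,\mathrm dr.
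\]
By \eqref{size}, $(\sigma/2)^2R^6\,\P(\#\T=n_r)\to4\sigma^{-2}/(2\sqrt{2\pi r^3})$. Fatou's lemma, the portmanteau theorem and \eqref{snake} give
\[
\liminf R^2\,\P_x(V\in O)\ge\frac4{\sigma^2}\,\N_0(\gamma\ell^\vartheta\in O)=\mathbf a\,\P(\gamma\ell_+\in O).
\]
With $O=(0,\infty)$, this and Lemma~\ref{upper} show that $R^2u_K(x)\to\mathbf a$. Dividing, and using the portmanteau theorem again, we see that $V$ converges in conditional law to $\gamma\ell_+$. In particular,
\begin{equation}\label{laplace}
R^2\,\E_x[1-e^{-\lambda V}]\longrightarrow\mathbf a\,\E[1-e^{-\lambda\gamma\ell_+}]\quad\text{for every }\lambda>0.
\end{equation}

Now consider any offspring law satisfying \eqref{offspring}. For an integer $m>\sigma^2+1$, there is a critical law on $\{0,1,m\}$ with variance $\sigma^2$ that charges all three points. Since $\lambda/(|K|R^{4-d})\to0$, Lemma~\ref{transfer} carries \eqref{laplace} from this law to the given one. As $u_K(x)\ge\E_x[1-e^{-\lambda V}]$, letting $\lambda\to\infty$ gives $\liminf R^2u_K(x)\ge\mathbf a$. So $R^2u_K(x)\to\mathbf a$ by Lemma~\ref{upper}. By \eqref{cond} and \eqref{laplace},
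\[
\E_x[e^{-\lambda V}\mid Z_\T(K)\ge1]\longrightarrow\E[e^{-\lambda\gamma\ell_+}]\quad\text{for every }\lambda>0.
\]
Since $R^{4-d}=d^{(4-d)/2}\J(x)^{4-d}$, the theorem follows. \qed

\end{document}
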